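\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
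\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Inverses of multi-parameter kernels]{Inverses of flag, product and multi-norm kernels on homogeneous groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Tf=f*K$, where $K$ is a flag kernel on an arbitrary homogeneous group $G$. We prove that if $T$ is invertible on $L^p(G)$ for one $p\in(1,\infty)$, then $T^{-1}$ is convolution with a flag kernel. With several parameters this was known, for $p=2$, on Heisenberg groups and for flags formed from the factors of a direct product of graded groups. The same proof applies to product kernels and multi-norm kernels. It gives polynomial control of the inverse and a $C^\infty$ functional calculus. We also show that the corresponding statement for Zygmund dilations on the Heisenberg group is false.
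\end{abstract}

\maketitle

\section{Introduction}

We prove that the algebra of flag kernels is inverse-closed on every homogeneous group. Stokolosa \cite{Sto23,Sto24} showed that the $L^2$ inverse of a product kernel or a flag kernel on a direct product $G_1\times\cdots\times G_\nu$ of graded groups is a kernel of the same type, the flag being the one formed from the factors. K\k{e}pa \cite{Kep16} treated the natural flag on the Heisenberg group and suggested that his method might reach groups of step two. Our theorem needs no product structure, no gradation and no bound on the step, and the invertibility may be assumed on any $L^p$ with $1<p<\infty$.

Flag kernels come from the work of M\"uller, Ricci and Stein \cite{MRS95} and of Nagel, Ricci and Stein \cite{NRS01}. On general homogeneous groups, Nagel, Ricci, Stein and Wainger \cite{NRSW12} and G{\l}owacki \cite{Glo10,Glo13} proved that they form an algebra of $L^p$-bounded operators. The smaller algebras of multi-norm kernels, which contain compositions of local Calder\'on--Zygmund operators of different homogeneities, were introduced in \cite{NRSW18}.

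To describe the difficulty, take two parameters. Let the Lie algebra of $G$ split as $\fg=V_1\oplus V_2$, where both summands are invariant under the dilations and $V_2$ is an ideal. A flag kernel satisfies a cancellation condition and the estimates
\[
|\p_{\bx_1}^{\alpha_1}\p_{\bx_2}^{\alpha_2}K(\bx_1,\bx_2)|\le C_\alpha|\bx_1|_1^{-Q_1-\deg\alpha_1}\big(|\bx_1|_1+|\bx_2|_2\big)^{-Q_2-\deg\alpha_2}
\]
(see Definition \ref{def FK}). In \cite{Sto23,Sto24}, $V_1$ is an ideal as well, so that dilating one variable alone is an automorphism. In general it is not, and the group law changes from one pair of scales to the next. Our main result is the following.

\begin{theorem}\label{thm main}
Let $G$ be a homogeneous group and $Tf=f*K$, where $K$ is one of the following:
\begin{enumerate}
\item[(a)] a flag kernel, relative to any flag of dilation-invariant ideals of $\fg$;
\item[(b)] a product kernel, relative to any decomposition of $G$ as a direct product of homogeneous groups;
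\item[(c)] a multi-norm kernel as in Definition \ref{def MN}.
\end{enumerate}
If $T$ is invertible on $L^p(G)$ for some $p\in(1,\infty)$, then $T^{-1}g=g*L$, where $L$ belongs to the same class as $K$. In particular, the spectrum of $T$ on $L^p(G)$ does not depend on $p$.
\end{theorem}

We deduce this from Theorem \ref{thm inverse}, which holds on any simply connected nilpotent group for a class of kernels defined by four conditions on a weight. That theorem also provides left inverses, generalized inverses, a $C^\infty$ functional calculus, and bounds that are polynomial in the condition number of $T$.

One might expect the same conclusion for every multi-parameter family of automorphic dilations. It fails already for the Zygmund dilations $(sx_1,tx_2,stx_3)$ of the three-dimensional Heisenberg group $\HH$.

\begin{theorem}\label{thm counter}
For each $p\in(1,2)$ there is a convolution operator $T$ on $\HH$ with the following properties. Its kernel is of Zygmund type (Definition \ref{def Z}), it is bounded on $L^r(\HH)$ for all $1<r<\infty$, and it is invertible on $L^2(\HH)$. However, $T^{-1}$ is unbounded on $L^p(\HH)$, and its kernel is not of Zygmund type.
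\end{theorem}

The proof of Theorem \ref{thm main} rests on an a priori estimate, Proposition \ref{prop apriori}: a product of $n$ contractions from the algebra spreads a frequency-localized bump over a distance that is only polynomial in $n$. As in \cite{CG84,Sto23}, we use that right-invariant vector fields commute with $T$. The new ingredient is a decomposition of the bump at rapidly decreasing frequency scales, which isolates coordinates that the coadjoint action hardly moves. These coordinates keep the frequency away from the singular set during all $n$ steps, so each factor acts almost like convolution with a compactly supported kernel.

\begin{remark}
Inversion theorems with one parameter go back to Calder\'on and Zygmund \cite{CZ56}. For nilpotent groups see \cite{CG84,Chr88,CGGP92}, and especially \cite{Glo17}, which treats Calder\'on--Zygmund kernels on all homogeneous groups. Our weights are in the tradition of the calculus of Melin and G{\l}owacki \cite{Mel83,Glo07}, and multiplier classes adapted to the commutation relations were studied in \cite{Glo19}. Deriving a functional calculus from polynomial growth is an idea of Dixmier \cite{Dix60}, and the passage from $L^p$ to $L^2$ follows Herz \cite{Her71}. We reprove $L^p$ boundedness and closure under composition because we need them for general weights. Our product estimate \eqref{eq product} loses derivatives, so it does not replace the tame estimates of \cite{Sto24} on direct products.
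\end{remark}

\section{Background and Notation}

Let $G$ be a connected, simply connected nilpotent Lie group, identified with its Lie algebra $\fg$ by the exponential map. Fix a basis $e_1,\dots,e_N$ of $\fg$ such that
\begin{equation}\label{eq basis}
[e_i,e_j]=\sum_{k>\max(i,j)}c_{ij}^k\,e_k .
\end{equation}
We use the corresponding coordinates $x$ on $G$ and $\xi$ on $\fg^*$. Put $|x|=\max_j|x_j|$ and, for a multi-index $\alpha$, put $\la\alpha\ra=\sum_j2^j\alpha_j$. We write
\[
\wh f(\xi)=\int f(x)e^{-\ii x\cdot\xi}\,dx,\qquad \Op(K)f(x)=f*K(x)=\int f(xy^{-1})K(y)\,dy,
\]
and $\|\cdot\|$ denotes the operator norm on $L^2(G)$. Let $X_j$ and $Y_j$ be the left- and right-invariant vector fields equal to $e_j$ at the origin. For a word $I$ of length $|I|$, let $X^I$ and $Y^I$ be the corresponding products. Recall that
\begin{equation}\label{eq conv}
X_j(f*K)=f*X_jK,\qquad Y_j(f*K)=(Y_jf)*K,\qquad (X_jf)*K=f*Y_jK.
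\end{equation}

\begin{definition}\label{def weight}
A map $w=(w_1,\dots,w_N):\fg^*\to[0,\infty)^N$ is an \emph{admissible weight} if there are $C_0,a\ge1$ such that, for all $\xi,\eta\in\fg^*$ and $t\ge1$:
\begin{enumerate}
\item[(W1)] $|\xi_j|\le w_j(\xi)$ for all $j$;
\item[(W2)] $|c_{ij}^k|\,w_k(\xi)\le C_0w_i(\xi)w_j(\xi)$ for all $i,j,k$;
\item[(W3)] if $|\eta_j|\le tw_j(\xi)$ for all $j$, then $w_j(\eta)\le C_0t^aw_j(\xi)$ for all $j$;
\item[(W4)] if $|\eta_j-\xi_j|\le w_j(\xi)/C_0$ for all $j$, then $w_j(\eta)\ge w_j(\xi)/C_0$ for all $j$.
\end{enumerate}
\end{definition}

Fix such a weight. A constant is \emph{structural} if it depends only on $N$, $C_0$ and $a$. The letter $C$ always denotes a structural constant. Constants implicit in $\lesssim$ and $O(\cdot)$ may also depend on $p$ and on orders of differentiation or decay, such as $M$, $m$ and $\alpha$. The numbers $M'$ and $A$ depend only on these orders and on structural constants, and may increase from line to line.

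The set $\Omega=\{\xi: w_j(\xi)>0\text{ for all }j\}$ is open by (W4) and has null complement by (W1). Condition (W4) says that $w$ defines a slowly varying metric on $\Omega$. By \cite[Theorem 1.4.10]{Hor}, there are countably many points $\xi^\sigma\in\Omega$ such that, with $r_\sigma=w(\xi^\sigma)$, the boxes
\[
\mQ_\sigma=\{\xi:\ |\xi_j-\xi^\sigma_j|<r_{\sigma,j}/(2C_0)\text{ for all }j\}\subset\Omega
\]
have bounded overlap, and there are $\chi_\sigma\in C_c^\infty(\mQ_\sigma)$ with $\sum_\sigma\chi_\sigma=1$ on $\Omega$ and $|\p^\alpha\chi_\sigma|\lesssim r_\sigma^{-\alpha}$. On $\mQ_\sigma$ we have $|\xi_j|\le2r_{\sigma,j}$ and $w_j(\xi)\approx r_{\sigma,j}$.

For $r,r'\in(0,\infty)^N$ let $\la r:r'\ra=\max_j\max(r_j/r_j',r_j'/r_j)$. Comparing volumes shows that only boundedly many $\sigma$ satisfy $\la r_\sigma:r\ra\le2$. Hence
\begin{equation}\label{eq count}
\#\{\sigma:\la r_\sigma:r\ra\le t\}\lesssim(\log2t)^N\quad(t\ge1),\qquad\sum_\sigma\la r_\sigma:r\ra^{-1}\lesssim1 .
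\end{equation}
Let $\mB_\sigma$ be the space of functions $h$ with $\wh h\in C_c^\infty(\mQ_\sigma)$, and put
\[
\|h\|_{\sigma,M}=\max_{|\alpha|\le M}r_\sigma^\alpha\|\p^\alpha\wh h\|_\infty .
\]

To \emph{normalize at $\sigma$} is to replace each $e_j$ by $e_j/r_{\sigma,j}$ and each $w_j$ by $w_j/r_{\sigma,j}$, and to use the coordinates, vector fields and Lebesgue measure of the new basis. A convolution operator keeps its norm, and the Fourier transform of its kernel is the same function on $\fg^*$. Conditions (W1)--(W4) hold with the same constants, and the norms $\|\cdot\|_{\sigma',M}$ are unchanged. After normalization, $r_\sigma=(1,\dots,1)$ and $|c_{ij}^k|\le C_0$.

In the normalized basis, set $\gamma_{kk}=1$, $\gamma_{kl}=0$ for $l<k$, and
\[
\gamma_{kl}=\max\big|c_{i_1k_0}^{k_1}c_{i_2k_1}^{k_2}\cdots c_{i_mk_{m-1}}^{k_m}\big|\qquad(l>k),
\]
where the maximum is over all chains $k=k_0<\dots<k_m=l$ and all $i_1,\dots,i_m$. These numbers depend on $\sigma$ and satisfy
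\begin{equation}\label{eq gamma}
\gamma_{kl}\gamma_{ls}\le\gamma_{ks}\le C .
\end{equation}
Finally, let $S_\sigma=\{k:|\xi_k^\sigma|>r_{\sigma,k}/C_0\}$.

\begin{lemma}\label{lemma weight}
Normalize at $\sigma$ and let $\eta\in\fg^*$.
\begin{enumerate}
\item[(a)] If $k\in S_\sigma$, then $|\xi_k|\ge1/(2C_0)$ on $\mQ_\sigma$.
\item[(b)] If $0<\epsilon\le1$ and $w_k(\eta)\ge\epsilon$ for all $k\in S_\sigma$, then $w_j(\eta)\ge C_0^{-2}\epsilon^a$ for all $j$.
\item[(c)] $\gamma_{kl}\min(1,w_l(\eta))\le Cw_k(\eta)$ for all $k,l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. For (b), obtain $\xi'$ from $\xi^\sigma$ by setting the coordinates outside $S_\sigma$ equal to zero. Then $w_j(\xi')\ge1/C_0$ by (W4). Since $|\xi_k'|\le\epsilon^{-1}w_k(\eta)$ for every $k$, (W3) gives $w_j(\xi')\le C_0\epsilon^{-a}w_j(\eta)$.

For (c), let $u_j=\min(1,w_j(\eta))$, and let $\theta\in\fg^*$ have $l$-th coordinate $u_l$ and all other coordinates zero. Applying (W3) at both $\xi^\sigma$ and $\eta$ gives $w_j(\theta)\le C_0u_j$ for all $j$. By (W1) and (W2),
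\[
|c_{ik}^l|u_l\le|c_{ik}^l|w_l(\theta)\le C_0w_i(\theta)w_k(\theta)\le C_0^3u_k.
\]
Iterate this inequality along a chain.
\end{proof}

We remain in the normalized basis. Let $(Z_l)$ and $(Z_l')$ be any two of the frames $(\p_l)$, $(X_l)$, $(Y_l)$. The transition matrix between them is $F(\ad_x)$ for a universal power series $F$ with $F(0)=1$. When $Z=X$ and $Z'=Y$ it is $\Ad_x$. Thus
\begin{equation}\label{eq frames}
Z_l=Z_l'+\sum_{s>l}P_{ls}(x)Z_s' .
\end{equation}
By \eqref{eq basis}, \emph{$P_{ls}$ is a polynomial in $x_1,\dots,x_{s-1}$ of degree less than $N$, its coefficients are $O(\gamma_{ls})$, and its monomials $x^\alpha$ satisfy $\la\alpha\ra\le2^s-2^l$.} The last property holds because $2^i+2^j\le2^k$ whenever $k>\max(i,j)$. Note that $P_{ls}$ commutes with $Z_s'$.

Differential operators with polynomial coefficients do not enlarge Fourier supports. So $X_l$ and $Y_l$ preserve $\mB_\sigma$, and
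\begin{equation}\label{eq bump derivative}
\|X_lh\|_{\sigma,M}+\|Y_lh\|_{\sigma,M}\lesssim\|h\|_{\sigma,M+N}.
\end{equation}
If $k\in S_\sigma$, Lemma \ref{lemma weight}(a) allows us to divide $\wh h$ by $\xi_k$. Expressing $\p_k$ through \eqref{eq frames}, we obtain for every $h\in\mB_\sigma$
\begin{equation}\label{eq pull out}
h=\sum_l\gamma_{kl}Y_lh_l=\sum_l\gamma_{kl}X_l\wt h_l,\qquad \|h_l\|_{\sigma,M}+\|\wt h_l\|_{\sigma,M}\lesssim\|h\|_{\sigma,M+N},
\end{equation}
with $h_l,\wt h_l\in\mB_\sigma$.

\section{Inversion Theorem for Admissible Weights}

\begin{definition}\label{def class}
The space $\mK_w$ consists of the tempered distributions $K$ such that $\wh K$ is a bounded function, smooth on $\Omega$, and for every $M$
\[
[K]_M:=\max_{|\alpha|\le M}\ \sup_{\xi\in\Omega}\ w(\xi)^\alpha|\p^\alpha\wh K(\xi)|<\infty .
\]
\end{definition}

This is a Fr\'echet space containing $\delta_0$. The kernel $K^*$ of the adjoint of $\Op(K)$ has Fourier transform $\overline{\wh K}$, so $[K^*]_M=[K]_M$. The seminorms are unchanged by normalization. Setting $\wh{K_\sigma}=\chi_\sigma\wh K$, we have $K=\sum_\sigma K_\sigma$ in $\mS'$, with $K_\sigma\in\mB_\sigma$ and $\|K_\sigma\|_{\sigma,M}\lesssim[K]_M$.

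\begin{theorem}\label{thm product}
If $K\in\mK_w$, then $\Op(K)$ is bounded on $L^p(G)$ for $1<p<\infty$. If $K_1,\dots,K_n\in\mK_w$, then $\Op(K_n)\cdots\Op(K_1)$ has a kernel $K_1*\cdots*K_n\in\mK_w$. For every $M$ there are $M'$ and $A$, independent of $n$, such that
\begin{equation}\label{eq product}
[K_1*\cdots*K_n]_M\lesssim n^A\sum_{i=1}^n[K_i]_{M'}\prod_{j\ne i}\|\Op(K_j)\| .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm inverse}
Let $T=\Op(K)$ with $K\in\mK_w$, and let $1<p<\infty$.
\begin{enumerate}
\item[(i)] If $\|Tf\|_p\ge\kappa\|f\|_p$ for some $\kappa>0$ and all $f\in L^p$, then there is $L\in\mK_w$ such that $\Op(L)T=I$ and, for every $M$,
\[
[L]_M\lesssim\|T\|^{-2}\big(\|T\|/\kappa\big)^A[K]_{M'} .
\]
\item[(ii)] If $T$ is invertible on $L^p$, then $T^{-1}=\Op(L)$ with $L\in\mK_w$, and $T$ is invertible on $L^r$ for all $1<r<\infty$.
\item[(iii)] If $T$ is normal on $L^2$ and $F$ is $C^\infty$ near its spectrum, then $F(T)\in\Op(\mK_w)$.
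\item[(iv)] If $T$ has closed range in $L^2$, then its Moore--Penrose inverse and the orthogonal projections onto its null space and its range belong to $\Op(\mK_w)$.
\end{enumerate}
\end{theorem}

\subsection{Boundedness on $L^p$}

As in \cite{NRSW12,Glo13}, we combine square functions with iterated maximal functions. Here one-parameter subgroups suffice.

\begin{proposition}\label{prop Lp}
There is a structural $M_0$ such that, if $h_\sigma\in\mB_\sigma$ and $\|h_\sigma\|_{\sigma,M_0}\le1$ for all $\sigma$, then
\[
\sum_\sigma|\la f*h_\sigma,g\ra|\lesssim\|f\|_p\|g\|_{p'}\qquad(1<p<\infty).
\]
In particular, $\Op(K)$ has norm $\lesssim[K]_{M_0}$ on $L^p$.
\end{proposition}

\begin{proof}
Let $\mM_j$ be the Hardy--Littlewood maximal operator along the lines $t\mapsto x\exp(te_j)$, and let $\mM=\mM_N\cdots\mM_1$. These operators do not change under normalization. In a normalized basis, the map $t\mapsto\exp(t_1e_1)\cdots\exp(t_Ne_N)$ has Jacobian $1$, and both it and its inverse are polynomial with structurally bounded degrees and coefficients. So there is a structural $M_1$ such that each $h\in\mB_\sigma$ is $\lesssim\|h\|_{\sigma,M_1}\prod_j(1+|t_j|)^{-2}$ in these coordinates. Therefore
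\begin{equation}\label{eq maximal}
|f*h|\lesssim\|h\|_{\sigma,M_1}\,\mM f .
\end{equation}
By the Fefferman--Stein inequality \cite{FS71} on each line and Fubini's theorem, $\mM$ is bounded on $L^p(G;\ell^2)$.

In the original basis, define the skew-adjoint operators $\Psi_l(t)=tX_l(t^2-X_l^2)^{-1}$, $t>0$. By Mikhlin's theorem on each line, the finite sums $\sum_j\pm\Psi_l(2^j)$ are uniformly bounded on $L^p$. Khintchine's inequality, applied to $m$ independent sequences of signs, gives
\begin{equation}\label{eq square}
\Big\|\Big(\sum_{j\in\Z^m}|\Psi_{l_m}(2^{j_m})\cdots\Psi_{l_1}(2^{j_1})f|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p .
\end{equation}
Let $\Psi_{\sigma,l}=\Psi_l(2^j)$, where $2^j\le r_{\sigma,l}<2^{j+1}$. After normalizing at $\sigma$, this is $\Psi_l(t)$ with $t\in(\frac12,1]$, and \eqref{eq conv} gives
\[
\Op(Y_lh)=\Op\big(t^{-1}(t^2-Y_l^2)h\big)\Psi_{\sigma,l},\qquad\Op(X_lh)=\Psi_{\sigma,l}\Op\big(t^{-1}(t^2-X_l^2)h\big).
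\]

We may restrict the sum to those $\sigma$ for which $S_\sigma$ is a fixed set $S=\{k_1,\dots,k_m\}$. For $\ell:S\to\{1,\dots,N\}$ put
\[
\Gamma_{\sigma,\ell}=\prod_{k\in S}\gamma_{k\ell(k)},\qquad\Psi_{\sigma,\ell}=\Psi_{\sigma,\ell(k_m)}\cdots\Psi_{\sigma,\ell(k_1)},
\]
with $\gamma$ computed at $\sigma$. Use both forms of \eqref{eq pull out} once for each $k\in S$, each time followed by one of the identities above. If $M_0$ is large, we obtain
\[
\Op(h_\sigma)=\sum_{\ell,\ell'}\Gamma_{\sigma,\ell}\Gamma_{\sigma,\ell'}\,\Psi_{\sigma,\ell'}^*\Op(h_{\sigma,\ell,\ell'})\Psi_{\sigma,\ell},\qquad\|h_{\sigma,\ell,\ell'}\|_{\sigma,M_1}\lesssim1 .
\]
By \eqref{eq maximal}, the Cauchy--Schwarz and H\"older inequalities, and the boundedness of $\mM$, it remains to show that
\begin{equation}\label{eq square 2}
\Big\|\Big(\sum_\sigma\Gamma_{\sigma,\ell}^2|\Psi_{\sigma,\ell}f|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p\qquad(1<p<\infty).
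\end{equation}

Fix $j\in\Z^m$, and consider the $\sigma$ with $2^{j_i}\le r_{\sigma,\ell(k_i)}<2^{j_i+1}$ for all $i$. Suppose two of them satisfy $\Gamma_{\sigma,\ell},\Gamma_{\sigma',\ell}\ge2^{-d}$, where $d\ge0$. Normalize at $\sigma$. Then $\gamma_{k\ell(k)}\gtrsim2^{-d}$ and $r_{\sigma',\ell(k)}\ge\frac12$ for $k\in S$. By Lemma \ref{lemma weight}(c), $r_{\sigma',k}\gtrsim2^{-d}$ for $k\in S$, and by Lemma \ref{lemma weight}(b) every component of $r_{\sigma'}$ is $\gtrsim2^{-ad}$. Exchanging $\sigma$ and $\sigma'$, we get $\la r_\sigma:r_{\sigma'}\ra\lesssim2^{ad}$. By \eqref{eq count}, there are $O((1+d)^N)$ such indices. Hence the sum of $\Gamma_{\sigma,\ell}^2$ over the $\sigma$ attached to $j$ is $O(1)$, and \eqref{eq square 2} follows from \eqref{eq square}.
\end{proof}

\subsection{An A Priori Estimate for Long Products}

Let $K_1,\dots,K_n\in\mK_w$ and $T_i=\Op(K_i)$, and assume $\|T_i\|\le1$ for all $i$. Put
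\[
T=T_n\cdots T_1,\qquad B_M=1+\max_i\,[K_i]_M .
\]
In this subsection and the next, we fix $\sigma$, normalize at $\sigma$, and write $S=S_\sigma$.

\begin{proposition}\label{prop apriori}
There is a structural $A_0$ such that, for all $\phi\in\mB_\sigma$, all $M$ and all $\Lambda\ge\max(n,2C_0)$,
\[
\|T\phi\|_{L^2(|x|>\Lambda^{A_0})}\lesssim\Lambda^{-M}B_{M'}\|\phi\|_{\sigma,M'} .
\]
\end{proposition}

We first estimate the effect of a single factor. For $\ell:S\to\{1,\dots,N\}$ and $\Lambda\ge2$, let
\[
E(\ell,\Lambda)=\{\xi:\ |\xi|\le2,\ \ \gamma_{k\ell(k)}|\xi_{\ell(k)}|\ge1/\Lambda\text{ for all }k\in S\}.
\]
If $\zeta\in E(\ell,\Lambda)$ and $k\in S$, then
\begin{equation}\label{eq lower}
\gamma_{k\ell(k)}\ge1/(2\Lambda),\qquad|\zeta_{\ell(k)}|\gtrsim1/\Lambda .
\end{equation}
Put $b=\max(3a+1,2^N)$ and $U=\{|x|\le\Lambda^b\}$. Products of subsets of $G$ are taken in the group.

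\begin{lemma}\label{lemma step}
Let $\zeta\in E(\ell,\Lambda)$, $K\in\mK_w$ and $g\in C_c^\infty(G)$. For every $M$,
\[
\|g*K\|_{L^2(G\setminus(\supp g)U)}\lesssim\Lambda^{-M}[K]_{M'}\Big(\sum_{|I|\le2N}\|X^Ig\|_2+\Lambda^{2M}\sum_{k\in S}\|(X_{\ell(k)}-\ii\zeta_{\ell(k)})^Mg\|_2\Big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma step}]
Assign an index $\sigma'$ to the first $k\in S$ for which $r_{\sigma',\ell(k)}\le\Lambda^{-2}$, if there is one. Let $K^{(k)}$ be the sum of the $K_{\sigma'}$ assigned to $k$, and let $K^\flat$ be the sum of the unassigned ones.

Fix $k\in S$ and put $l=\ell(k)$. The field $Y_l$ is $r_{\sigma',l}$ times the corresponding field normalized at $\sigma'$. So \eqref{eq bump derivative} and Proposition \ref{prop Lp} give
\[
\|\Op(K^{(k)})\|\lesssim[K]_{M'},\qquad\|\Op(Y_l^MK^{(k)})\|\lesssim\Lambda^{-2M}[K]_{M'} .
\]
Take $\vartheta\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ on $[-\frac14,\frac14]$. Let $g'=\theta(-\ii X_l)g\in\mS$, where $\theta(t)=(\ii t)^{-M}\vartheta((t-\zeta_l)/\zeta_l)$, and let $g''=g-X_l^Mg'$. By the spectral theorem and \eqref{eq lower},
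\[
\|g'\|_2\lesssim\Lambda^M\|g\|_2,\qquad\|g''\|_2\lesssim\Lambda^M\|(X_l-\ii\zeta_l)^Mg\|_2 .
\]
Since $g*K^{(k)}=g'*Y_l^MK^{(k)}+g''*K^{(k)}$, this term satisfies the required bound on all of $G$.

If $\sigma'$ is unassigned, then \eqref{eq lower} and Lemma \ref{lemma weight}(c) give $r_{\sigma',k}\gtrsim\Lambda^{-3}$ for all $k\in S$. By Lemma \ref{lemma weight}(b), $r_{\sigma',j}\gtrsim\Lambda^{-3a}$ for all $j$. The boxes have bounded overlap, so the distributional derivatives of $\wh{K^\flat}$ satisfy
\begin{equation}\label{eq flat}
\|\p^\alpha\wh{K^\flat}\|_\infty\lesssim\Lambda^{3a|\alpha|}[K]_{|\alpha|}.
\end{equation}
Let $R=\Lambda^b$, and take $\chi\in C_c^\infty(|x|<1)$ equal to $1$ for $|x|\le\frac12$. The convolution of $g$ with $\chi(x/R)K^\flat$ is supported in $(\supp g)U$. It remains to treat $K^\infty=(1-\chi(x/R))K^\flat$.

Let $q(x)=\sum_jx_j^2$, let $\Delta$ be the Euclidean Laplacian, and let $m$ be large. By \eqref{eq flat} and Plancherel's theorem, $q^mK^\flat=(1-\Delta)^Nh$ with $\|h\|_2\lesssim\Lambda^{6am}[K]_{2m}$. Thus
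\[
K^\infty=u\,(1-\Delta)^Nh,\qquad u=(1-\chi(x/R))\,q^{-m}.
\]
All derivatives of $u$ are supported in $|x|\ge R/2$ and are $O(|x|^{-2m})$. Use Leibniz's rule and \eqref{eq frames} to move the derivatives to the left and convert them to right-invariant ones. This gives $K^\infty=\sum_{|I|\le2N}Y^Ih_I$, and by the Cauchy--Schwarz inequality
\[
\|h_I\|_1\lesssim R^{C-2m}\|h\|_2\lesssim\Lambda^{Cb-2m}[K]_{2m}.
\]
Choose $m$ with $2m\ge Cb+M$, and apply \eqref{eq conv} and Young's inequality.
\end{proof}

\subsection{Proof of the A Priori Estimate}

By Lemma \ref{lemma weight}(a), $\mQ_\sigma\subset E(\ell,\Lambda)$ when $\ell(k)=k$ and $\Lambda\ge2C_0$. Proposition \ref{prop apriori} is therefore a special case of the following statement.

\begin{claim}\label{claim}
For each $\ell$ there is a structural $A_\ell$ such that, if $\Lambda\ge\max(n,2)$ and $\wh\phi$ is smooth and supported in $E(\ell,\Lambda)$, then for every $M$
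\begin{equation}\label{eq claim}
\|T\phi\|_{L^2(|x|>\Lambda^{A_\ell})}\lesssim\Lambda^{-M}B_{M'}\max_{|\alpha|\le M'}\Lambda^{-|\alpha|}\|\p^\alpha\wh\phi\|_\infty .
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim \ref{claim}]
We use downward induction on $\sum_{k\in S}\ell(k)$. This takes at most $N^2$ steps. When the sum is maximal, Case 1 below cannot occur, so no separate base case is needed. We may assume that the maximum in \eqref{eq claim} is $1$, for an $M'$ as large as the argument requires.

By the Baker--Campbell--Hausdorff formula, a product of $m$ elements of $U$ has size at most $C(m\Lambda^b)^N$. Since $n\le\Lambda$, there is a structural $b'\ge3$ such that
\[
U^{3n+2}\subset\{|x|\le\tau\},\qquad\tau:=\Lambda^{b'} .
\]
Define $\rho_0=\tau$ and $\rho_s=\rho_{s-1}^{2N}$ for $1\le s\le N$. Take $\vartheta\in C_c^\infty(-1,1)$ whose integer translates sum to $1$. We split $\phi$ into $O(\rho_N^N)$ nonzero pieces $\psi$, given by
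\[
\wh\psi(\xi)=\wh\phi(\xi)\prod_{s=1}^N\vartheta(\rho_s\xi_s-j_s),\qquad j\in\Z^N .
\]
With $\rho^\alpha=\prod_{s\ge1}\rho_s^{\alpha_s}$, each piece satisfies
\[
\|\psi\|_{(m)}:=\max_{|\alpha|\le m}\rho^{-\alpha}\|\p^\alpha\wh\psi\|_\infty\lesssim1\qquad(m\le M').
\]
The number of pieces is at most a structural power of $\Lambda$, and $M$ is arbitrary. So it suffices to bound each $T\psi$ by $\Lambda^{C-M}B_{M'}$ in $L^2(|x|>\Lambda^{A_\ell})$.

\smallskip
\emph{Case 1: there are $k\in S$ and $s>\ell(k)$ with $\gamma_{ks}|\xi_s|\ge1/\rho_s$ throughout $\supp\wh\psi$.}
Let $\ell'$ agree with $\ell$, except that $\ell'(k)=s$. Then $\wh\psi$ is supported in $E(\ell',\rho_N)$. The induction hypothesis, with $\rho_N$ in place of $\Lambda$, gives the required bound on $\{|x|>\rho_N^{A_{\ell'}}\}$.

\smallskip
\emph{Case 2: there are no such $k$ and $s$.}
The support of $\wh\psi$ has width at most $2/\rho_s$ in the variable $\xi_s$. Hence $\gamma_{ks}|\xi_s|\lesssim1/\rho_s$ on this support whenever $k\in S$ and $s>\ell(k)$. By \eqref{eq gamma} and \eqref{eq lower},
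\begin{equation}\label{eq stable}
\gamma_{ls}|\xi_s|\lesssim\Lambda/\rho_s\quad\text{on }\supp\wh\psi,\qquad l\in\ell(S),\ s>l.
\end{equation}
Fix $\zeta\in\supp\wh\psi$, and put $f_0=\psi$ and $f_i=T_i\cdots T_1\psi$. The $T_i$ are contractions that commute with left translations. So the $f_i$ are smooth, and
\begin{equation}\label{eq commute}
\|Df_i\|_2\le\|D\psi\|_2\quad\text{for every right-invariant differential operator }D.
\end{equation}

\emph{Step 1: right-invariant derivatives.} Say that a differential operator $D$ with polynomial coefficients has \emph{size} $\epsilon$ if $\|D\psi'\|_{(m)}\lesssim\epsilon\|\psi'\|_{(m+N)}$ for all $m$ and all $\psi'$ with $\wh{\psi'}$ smooth and supported in $\supp\wh\psi$. Fix $l\in\ell(S)$. Multiplication by $x_j$ has size $\rho_j$, and $\p_l-\ii\zeta_l$ has size $1/\rho_l$. By \eqref{eq stable}, $\gamma_{ls}\p_s$ has size $\Lambda/\rho_s$ for $s>l$. Now $\rho_{s-1}^{N-1}/\rho_s\le1/\rho_{s-1}$. So \eqref{eq frames} and \eqref{eq gamma} show that $Y_l-\ii\zeta_l$ has size $\Lambda/\rho_l$, and that $\gamma_{ls}Y_s$ has size $\Lambda/\rho_s$ for $s>l$. As $\tau\ge\Lambda^3$, the right-invariant operators
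\[
D_l=Y_l-\ii\zeta_l,\qquad D_s=\rho_s\rho_{s-1}^{-2}\gamma_{ls}Y_s\quad(s>l)
\]
all have size $\Lambda^{-2}$. By \eqref{eq commute}, every product $D^J$ of them satisfies
\begin{equation}\label{eq right}
\|D^Jf_i\|_2\lesssim\Lambda^{-2|J|} .
\end{equation}
In the same way, $\|Y^If_i\|_2\lesssim\Lambda^C$ for $|I|\le2N$.

\emph{Step 2: left-invariant derivatives on a large set.} Let
\[
\Pi=\{x:|x_s|\le\tau\rho_s\text{ for all }s\},\qquad W=\Pi\,U^{3n+2}.
\]
The $s$-th coordinate of $xy$ is $x_s+y_s$ plus a polynomial of degree at most $N$ in the earlier coordinates of $x$ and $y$. Since $(\tau\rho_{s-1})^N\le\rho_s$, we have $|x_s|\lesssim\tau\rho_s$ on $W$. So for $x\in W$ the coefficients in $\Ad_xe_l=e_l+\sum_{s>l}P_{ls}(x)e_s$ satisfy
\[
|P_{ls}(x)|\lesssim\gamma_{ls}(\tau\rho_{s-1})^{N-1}\le\gamma_{ls}\rho_s\rho_{s-1}^{-2}.
\]
Because $x\exp(te_l)=\exp(t\Ad_xe_l)\,x$, the value of $(X_l-\ii\zeta_l)^mf_i$ at $x$ equals the value at $x$ of
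\[
\Big(Y_l-\ii\zeta_l+\sum_{s>l}P_{ls}(x)Y_s\Big)^mf_i,
\]
where the numbers $P_{ls}(x)$ are treated as constants. On $W$ this is $\lesssim\sum_{|J|=m}|D^Jf_i(x)|$. Thus \eqref{eq right} gives the first of the estimates
\begin{equation}\label{eq left}
\|(X_l-\ii\zeta_l)^mf_i\|_{L^2(W)}\lesssim\Lambda^{-2m},\qquad\sum_{|I|\le2N}\|X^If_i\|_{L^2(W)}\lesssim\Lambda^C .
\end{equation}
The second follows from \eqref{eq frames} and the last line of Step 1. Both are uniform in $i$.

\emph{Step 3: propagation.} Take $v_0\in C_c^\infty(-1,1)$ with $v_0\ge0$ and $\int v_0=1$, and put
\[
v(x)=\prod_j\Lambda^{-2^j}v_0(\Lambda^{-2^j}x_j).
\]
Then $\supp v\subset U$. By \eqref{eq frames}, $X^I$ is a sum of terms $O(1)x^\alpha\p^\beta$ with $\la\beta\ra-\la\alpha\ra\ge2|I|$, so $\|X^Iv\|_1\lesssim\Lambda^{-2|I|}$. For $0\le i\le n$ define
\[
V_i=\Pi\,U^{3i},\qquad\omega_i=\mathbf 1_{V_iU}*v,\qquad g_i=\omega_if_i,\qquad\varepsilon_i=\|f_i\|_{L^2(G\setminus V_i)} .
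\]
Then $0\le\omega_i\le1$, $\omega_i=1$ on $V_i$, $\supp\omega_i\subset V_iU^2\subset W$, and $|X^I\omega_i|\lesssim\Lambda^{-2|I|}$. By Leibniz's rule, $g_i$ satisfies \eqref{eq left} on all of $G$. Since $(\supp g_i)U\subset V_{i+1}$, Lemma \ref{lemma step} gives
\[
\|T_{i+1}g_i\|_{L^2(G\setminus V_{i+1})}\lesssim\Lambda^{C-M}B_{M'} .
\]
On the other hand, $\|T_{i+1}(f_i-g_i)\|_2\le\|f_i-g_i\|_2\le\varepsilon_i$. Hence
\[
\varepsilon_{i+1}\le\varepsilon_i+O(\Lambda^{C-M}B_{M'}).
\]
Also $\varepsilon_0\le\sum_s(\tau\rho_s)^{-M}\|x_s^M\psi\|_2\lesssim\tau^{-M}$. Adding these inequalities and using $n\le\Lambda$, we get $\varepsilon_n\lesssim\Lambda^{C+1-M}B_{M'}$. Finally, $f_n=T\psi$, and $V_n\subset\{|x|\le\Lambda^{A_\ell}\}$ if the structural exponent $A_\ell$ is large enough.
\end{proof}

\subsection{Proof of the Inversion Theorem}

\begin{proof}[Proof of Theorem \ref{thm product}]
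Boundedness on $L^p$ is Proposition \ref{prop Lp}. To prove \eqref{eq product}, we may assume $\|\Op(K_i)\|=1$ for all $i$. Then $[K_i]_{M_0}\gtrsim1$, so it suffices to show that $T=T_n\cdots T_1$ has a kernel $L$ with $[L]_M\lesssim n^AB_{M'}$.

Normalize at $\sigma$ and let $\phi\in\mB_\sigma$. Apply Proposition \ref{prop apriori} with $\Lambda=2^j\max(n,2C_0)$, $j\ge0$, and use $\|T\phi\|_2\le\|\phi\|_2$ on the remaining bounded region. This gives
\[
\|(1+|x|)^MT\phi\|_2\lesssim n^{A_0M}B_{M'}\|\phi\|_{\sigma,M'} .
\]
The same estimate applies to $Y^IT\phi=TY^I\phi$. By \eqref{eq frames}, $T\phi\in\mS$ and
\begin{equation}\label{eq schwartz}
\|x^\alpha\p^\beta T\phi\|_1\lesssim n^AB_{M'}\|\phi\|_{\sigma,M'} .
\end{equation}
Define $\phi_\sigma$ by $\wh{\phi_\sigma}=\chi_\sigma$, and let $F_\sigma=T\phi_\sigma$. From \eqref{eq schwartz},
\begin{equation}\label{eq decay}
|\p^\alpha\wh{F_\sigma}(\xi)|\lesssim n^AB_{M'}(1+|\xi|)^{-4M}.
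\end{equation}

Next we show that $F_\sigma$ inherits the cancellation of $\phi_\sigma$. Fix $k\in S_\sigma$, apply \eqref{eq pull out} $m$ times, and commute $T$ with the $Y_l$. We get
\[
F_\sigma=\sum_{l_1,\dots,l_m}(\gamma_{kl_1}Y_{l_1})\cdots(\gamma_{kl_m}Y_{l_m})\,T\phi_{l_1\dots l_m},
\]
where $\phi_{l_1\dots l_m}\in\mB_\sigma$ and all its norms are $O(1)$. By \eqref{eq frames} and \eqref{eq gamma}, each $\gamma_{kl}Y_l$ is a sum of terms $O(1)(\gamma_{ks}\p_s)x^{\alpha'}$ with $2^s-\la\alpha'\ra\ge2$. Move all derivatives to the left by means of $x_s\p_s=\p_sx_s-1$. Then $x^\alpha(\gamma_{kl_1}Y_{l_1})\cdots(\gamma_{kl_m}Y_{l_m})$ becomes a sum of $O(1)$ operators
\[
O(1)\prod_s(\gamma_{ks}\p_s)^{\beta_s}\circ x^{\alpha'},\qquad\la\beta\ra-\la\alpha'\ra\ge2m-\la\alpha\ra .
\]
For $m$ large this forces $|\beta|\ge2M$. By \eqref{eq schwartz} and \eqref{eq decay},
\[
|\p^\alpha\wh{F_\sigma}(\xi)|\lesssim n^AB_{M'}\min\big(1,\max_s\gamma_{ks}|\xi_s|\big)^{2M}.
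\]
By (W1) and Lemma \ref{lemma weight}(c),
\[
\gamma_{ks}|\xi_s|\le(1+|\xi|)\gamma_{ks}\min(1,w_s(\xi))\lesssim(1+|\xi|)w_k(\xi).
\]
Let $\xi\in\Omega$, and let $\epsilon$ be the least of $1$ and the numbers $w_k(\xi)$, $k\in S_\sigma$. Taking the geometric mean with \eqref{eq decay}, we obtain
\[
|\p^\alpha\wh{F_\sigma}(\xi)|\lesssim n^AB_{M'}\Big(\frac{\epsilon}{1+|\xi|}\Big)^M .
\]
By (W3) and Lemma \ref{lemma weight}(b), $\la w(\xi):r_\sigma\ra\lesssim((1+|\xi|)/\epsilon)^a$. Take $M\ge a(|\alpha|+1)$ and return to the original basis. The result is
\[
w(\xi)^\alpha|\p^\alpha\wh{F_\sigma}(\xi)|\lesssim n^AB_{M'}\la w(\xi):r_\sigma\ra^{-1}.
\]
By \eqref{eq count}, $\sum_\sigma\wh{F_\sigma}$ converges boundedly on $\Omega$, and locally uniformly with all its derivatives. Hence $L=\sum_\sigma F_\sigma$ converges in $\mS'$, belongs to $\mK_w$, and satisfies $[L]_M\lesssim n^AB_{M'}$.

Finally, let $f,g\in\mS$. By Proposition \ref{prop Lp}, $\sum_\sigma f*\phi_\sigma=f$ weakly in $L^2$. Also $T(f*\phi_\sigma)=f*F_\sigma$, by left invariance. So $\la Tf,g\ra=\sum_\sigma\la f*F_\sigma,g\ra=\la f*L,g\ra$.
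\end{proof}

The next lemma is Herz's transference argument \cite{Her71}, applied to a lower bound.

\begin{lemma}\label{lemma transfer}
Let $T=\Op(K)$ with $K\in\mK_w$, and let $1<p<\infty$. If $\|Tf\|_p\ge\kappa\|f\|_p$ on $L^p$, then $\|Tf\|_2\ge\kappa\|f\|_2$ on $L^2$.
\end{lemma}

\begin{proof}
Let $\wh\phi\in C_c^\infty(\Omega)$. Such $\phi$ are dense in $L^2$, and $T\phi\in\mS$ by \eqref{eq schwartz}. For $u\in L^p(G)$,
\[
\|u*T\phi\|_p=\|T(u*\phi)\|_p\ge\kappa\|u*\phi\|_p .
\]
Apply this to linear combinations of functions $u_j$ with independent complex Gaussian coefficients, and take $p$-th moments. We find that the same inequality holds for $u$ with values in a separable Hilbert space.

Since $G$ is amenable, there are compact sets $E_j$ with $|E_jy\triangle E_j|/|E_j|\to0$ for each $y\in G$. Given $h\in L^2(G)$, define an $L^2(G)$-valued function by $u_j(x)=\mathbf 1_{E_j}(x)h(\,\cdot\,x)$. For $\Phi\in L^1(G)$, Minkowski's inequality gives
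\[
\Big|\|u_j*\Phi\|_p-|E_j|^{1/p}\|h*\Phi\|_2\Big|\le\|h\|_2\int|\Phi(y)|\,|E_jy\triangle E_j|^{1/p}dy=o(|E_j|^{1/p}).
\]
Therefore $\|h*T\phi\|_2\ge\kappa\|h*\phi\|_2$. Now let $h$ run through an approximate identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm inverse}]
(i) By Lemma \ref{lemma transfer} and scaling, we may assume that $p=2$ and $\|T\|=1$. Then $I-T^*T$ has norm at most $1-\kappa^2$. By \eqref{eq product}, its kernel $J$ satisfies $[J]_M\lesssim[K]_{M'}$, and
\[
[J^{*n}]_M\lesssim n^A(1-\kappa^2)^{n-1}[K]_{M'}\qquad(n\ge1).
\]
So the Neumann series for $(T^*T)^{-1}$ converges in $\mK_w$, with $M$-th seminorm $\lesssim\kappa^{-A}[K]_{M'}$. Put $\Op(L)=(T^*T)^{-1}T^*$ and apply \eqref{eq product} once more, using $\|(T^*T)^{-1}\|\le\kappa^{-2}$.

(ii) The operator $T$ is bounded below on $L^p$, and $T^*=\Op(K^*)$ is bounded below on $L^{p'}$. By Lemma \ref{lemma transfer}, $T$ is invertible on $L^2$. Its inverse is the operator $\Op(L)$ from (i). This operator is bounded on every $L^r$, and it inverts $T$ there by density.

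(iii) Let $H\in\Op(\mK_w)$ be self-adjoint. By \eqref{eq product}, the power series for $e^{\ii tH}$ converges in $\mK_w$, with seminorms bounded for $|t|\le1$. Write $e^{\ii tH}=(e^{\ii tH/n})^n$ with $|t|\le n\le|t|+1$. Since the factors are unitary, \eqref{eq product} shows that each seminorm of the kernel of $e^{\ii tH}$ grows at most polynomially in $t$. Now write $T=H_1+\ii H_2$ with $H_1,H_2$ self-adjoint and commuting. We may modify $F$ away from the spectrum so that it is smooth and doubly periodic. Its Fourier series then has rapidly decreasing coefficients, and gives an expansion of $F(T)$ that converges in $\mK_w$.

(iv) The nonzero spectrum of $T^*T$ is bounded away from $0$. Choose a smooth $F$ that vanishes near $0$ and equals $1/t$ on the nonzero spectrum. The Moore--Penrose inverse is $T^\dagger=F(T^*T)T^*$, and the two projections are $I-T^\dagger T$ and $TT^\dagger$.
\end{proof}

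\section{Inversion Theorem for Flag, Product and Multi-norm Kernels}

Let $G$ be a homogeneous group. Thus $\fg$ has a basis $e_1,\dots,e_N$ and real exponents $0<d_1\le\dots\le d_N$ such that the dilations $e_j\mapsto R^{d_j}e_j$ are automorphisms. If $c_{ij}^k\ne0$, then $d_k=d_i+d_j$, so \eqref{eq basis} holds.

Let $\fg=V_1\oplus\dots\oplus V_\nu$, where each summand is dilation-invariant. We choose the basis so that each $e_j$ lies in some $V_{\mu(j)}$. Write $x=(\bx_1,\dots,\bx_\nu)$ and $\xi=(\bxi_1,\dots,\bxi_\nu)$, and put
\[
|\bx_\mu|_\mu=\max_{\mu(j)=\mu}|x_j|^{1/d_j},\qquad Q_\mu=\sum_{\mu(j)=\mu}d_j,\qquad\deg\alpha_\mu=\sum_{\mu(j)=\mu}d_j\alpha_j .
\]
For flag kernels and multi-norm kernels, we assume that $V_\mu\oplus\dots\oplus V_\nu$ is an ideal for each $\mu$. This covers the standard flags of \cite{NRSW12} and the flags of \cite{Sto23}. For product kernels, we assume that each $V_\mu$ is an ideal.

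\begin{definition}[\cite{NRS01}]\label{def FK}
A \emph{flag kernel} is a distribution $K$ that is smooth for $\bx_1\ne0$ and satisfies the following two conditions.
\begin{enumerate}
\item (Growth) $|\p^\alpha K(x)|\le C_\alpha\prod_{\mu=1}^\nu(|\bx_1|_1+\dots+|\bx_\mu|_\mu)^{-Q_\mu-\deg\alpha_\mu}$ for all $\alpha$.
\item (Cancellation) For each $\mu$, the pairing of $K$ in $\bx_\mu$ with $\varphi(R\cdot\bx_\mu)$ is a flag kernel in the other variables, uniformly for $R>0$ and for $\varphi$ in any bounded subset of $C_c^\infty(V_\mu)$. A flag kernel in no variables is a number.
\end{enumerate}
A \emph{product kernel} is defined in the same way, with $|\bx_\mu|_\mu$ in place of $|\bx_1|_1+\dots+|\bx_\mu|_\mu$, and with smoothness required where all $\bx_\mu\ne0$.
\end{definition}

We use the Fourier characterization of these classes, which does not involve the group law.

\begin{theorem}[{\cite[Section 2.1 and Theorem 2.3.9]{NRS01}}]\label{thm NRS}
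A distribution $K$ is a flag kernel if and only if $\wh K$ is a bounded function, smooth for $\bxi_\nu\ne0$, with
\[
|\p^\alpha\wh K(\xi)|\le C_\alpha\prod_{\mu=1}^\nu\big(|\bxi_\mu|_\mu+\dots+|\bxi_\nu|_\nu\big)^{-\deg\alpha_\mu}\quad\text{for all }\alpha .
\]
It is a product kernel if and only if $\wh K$ is a bounded function, smooth where all $\bxi_\mu\ne0$, with $|\p^\alpha\wh K(\xi)|\le C_\alpha\prod_\mu|\bxi_\mu|_\mu^{-\deg\alpha_\mu}$ for all $\alpha$.
\end{theorem}

We define multi-norm kernels directly by their Fourier transforms. By \cite{NRSW18}, this gives the class denoted there by $\mathcal P_0(\mathbf E)$.

\begin{definition}\label{def MN}
Let $\mathbf E=(e(\lambda,\mu))$ be a $\nu\times\nu$ matrix with positive entries, such that
\[
e(\mu,\mu)=1,\qquad e(\lambda,\mu)\le e(\lambda,\lambda')e(\lambda',\mu),\qquad e(\lambda,\mu)\le1\ \text{ for }\lambda>\mu .
\]
Put $\Theta_\mu(\xi)=\max\big(1,\max_\lambda|\bxi_\lambda|_\lambda^{1/e(\lambda,\mu)}\big)$. A \emph{multi-norm kernel} is a tempered distribution $K$ such that $\wh K$ is smooth and $|\p^\alpha\wh K|\le C_\alpha\prod_\mu\Theta_\mu^{-\deg\alpha_\mu}$ for all $\alpha$.
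\end{definition}

The first two conditions on $\mathbf E$ are the basic hypotheses of \cite{NRSW18}. The third makes $\mathbf E$ compatible with the group law. It holds, for instance, when the columns of $\mathbf E$ are non-increasing.

\begin{proof}[Proof of Theorem \ref{thm main}]
By Theorem \ref{thm inverse}(ii), it suffices to identify each class with $\mK_w$ for an admissible weight $w$. The statement on spectra then follows by applying the result to $T-zI$, $z\in\C$.

For flag kernels, write $j\preceq k$ if $\mu(j)\le\mu(k)$. For product kernels, write $j\preceq k$ if $\mu(j)=\mu(k)$. In both cases $\preceq$ is reflexive and transitive, and $c_{ij}^k\ne0$ implies $i\preceq k$ and $j\preceq k$. Put
\[
n_j(\xi)=\max_{k\succeq j}|\xi_k|^{1/d_k},\qquad w_j=n_j^{d_j}.
\]
By Theorem \ref{thm NRS}, $\mK_w$ is the class in question. Condition (W1) is clear. Note that $n_k\le n_j$ for $k\succeq j$. If $c_{ij}^k\ne0$, then $w_k=n_k^{d_i}n_k^{d_j}\le w_iw_j$, which gives (W2). If $|\eta_k|\le tw_k(\xi)$ for all $k$, then $n_j(\eta)\le t^{1/d_1}n_j(\xi)$, which gives (W3). For (W4), choose $k\succeq j$ with $n_j(\xi)=|\xi_k|^{1/d_k}$. Then $w_k(\xi)=|\xi_k|$. So $|\eta_k-\xi_k|\le w_k(\xi)/2$ implies $n_j(\eta)\ge2^{-1/d_k}n_j(\xi)$.

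For multi-norm kernels, put $w_j=\Theta_{\mu(j)}^{d_j}$. Again (W1) is clear. The second condition on $\mathbf E$ gives
\begin{equation}\label{eq theta}
\Theta_\lambda^{1/e(\lambda,\mu)}\le\Theta_\mu .
\end{equation}
By the third condition, $\Theta_\lambda\le\Theta_\mu$ for $\lambda\ge\mu$, and (W2) follows as before. If $|\eta_k|\le tw_k(\xi)$ for all $k$, then $|\boldsymbol\eta_\lambda|_\lambda\le t^{1/d_1}\Theta_\lambda(\xi)$, so \eqref{eq theta} gives (W3). For (W4), there is nothing to prove if $\Theta_\mu(\xi)=1$. Otherwise $\Theta_\mu(\xi)=|\xi_k|^{1/(d_ke(\mu(k),\mu))}$ for some $k$. Then \eqref{eq theta} forces $w_k(\xi)=|\xi_k|$, and we conclude as before.
\end{proof}

\begin{remark}
All parts of Theorems \ref{thm product} and \ref{thm inverse} therefore hold for these three classes. The first part of the proof applies to any preorder with the stated property. It thus also covers mixed structures, such as a direct product of groups with a flag on each factor.
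\end{remark}

\section{Failure of Inversion for Zygmund Dilations}

Let $\HH$ be the Heisenberg group, with $[e_1,e_2]=e_3$. The following multiplier estimates are those associated with Zygmund dilations; see \cite{RS92,FP97} for the Euclidean theory.

\begin{definition}\label{def Z}
A tempered distribution $K$ on $\HH$ is \emph{of Zygmund type} if $\wh K$ is a bounded function, smooth where $\xi_1\ne0$ and $(\xi_2,\xi_3)\ne0$, with $|\p^\alpha\wh K|\le C_\alpha w^{-\alpha}$ there for all $\alpha$, where
\[
w(\xi)=\big(|\xi_1|,\ |\xi_2|+|\xi_3|/|\xi_1|,\ |\xi_1\xi_2|+|\xi_3|\big).
\]
\end{definition}

Where it is defined, this weight satisfies (W1), (W2) and (W4). It violates (W3). For Euclidean convolution on $\R^3$ the class is inverse-closed, by the chain rule, so Theorem \ref{thm counter} is a non-commutative phenomenon. Our example places a shift between dyadic scales inside the Schr\"odinger representations. Shifts of this kind underlie the counterexamples of Tchamitchian and Lemari\'e for non-convolution Calder\'on--Zygmund operators (see \cite{MC97}).

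\begin{proof}[Proof of Theorem \ref{thm counter}]
For $\lambda\ne0$, let $\HH$ act on $L^2(\R)$ by
\[
\pi_\lambda(x)h(u)=e^{\ii(x_1(u-\lambda x_2/2)+\lambda x_3)}h(u-\lambda x_2),
\]
and put $\Phi(\pi_\lambda)=\int\Phi(x)\pi_\lambda(x^{-1})\,dx$. We have $(f*\Phi)(\pi_\lambda)=\Phi(\pi_\lambda)f(\pi_\lambda)$ and $(X_1f)(\pi_\lambda)=\ii u\,f(\pi_\lambda)$. Plancherel's theorem says that $\|f\|_2^2$ is a constant multiple of $\int\|f(\pi_\lambda)\|_{HS}^2|\lambda|\,d\lambda$. Let $k_\lambda(u,v)$ be the integral kernel of $\Phi(\pi_\lambda)$, and let $\wt\Phi$ be the partial Fourier transform of $\Phi$ in $x_1$ and $x_3$. Then
\begin{equation}\label{eq weyl}
\wt\Phi(\xi_1,x_2,\lambda)=|\lambda|\,k_\lambda(\xi_1-\lambda x_2/2,\ \xi_1+\lambda x_2/2).
\end{equation}

Take a real $h\in C_c^\infty(1,2)$ with $\|h\|_2=1$. The functions $h_j(u)=2^{-j/2}h(2^{-j}u)$, $j\in\Z$, are orthonormal. For $\chi\in C_c^\infty(1,2)$, define $\Phi_{i,j}^\chi\in\mS$ by \eqref{eq weyl} with $k_\lambda(u,v)=\chi(\lambda)h_i(u)h_j(v)$. Fix $\chi$ with $0\le\chi\le1$, and fix a nonzero $\chi_0\in C_c^\infty(1,2)$ supported where $\chi=1$. Put
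\[
K=\sum_{j\in\Z}\Phi^\chi_{j+1,j},\qquad f_j=\Phi_{j,0}^{\chi_0}.
\]

The Fourier transform of the $j$-th term of $K$ is $m(2^{-j}\xi_1,2^j\xi_2,\xi_3)$, where $m\in\mS$ is supported in $\{1\le\xi_1\le3,\ 1\le\xi_3\le2\}$. On the support of this term,
\[
w(\xi)\approx\big(2^j,\ 2^{-j}(1+2^j|\xi_2|),\ 1+2^j|\xi_2|\big).
\]
So $K$ is of Zygmund type.

Let $\Delta_j=\beta(-\ii2^{-j}X_1)$, where $\beta\in C_c^\infty(0,\infty)$ is real and equals $1$ on $[1,4]$. Then $\Op(\Phi_{j+1,j}^\chi)=\Delta_j\Op(\Phi_{j+1,j}^\chi)\Delta_j$. Also $|f*\Phi^\chi_{j+1,j}|\lesssim\mM f$, as in \eqref{eq maximal}, because these kernels are $L^1$-normalized automorphic dilates of one Schwartz function. The Littlewood--Paley inequality for the $\Delta_j$ and the Fefferman--Stein inequality show, as in Proposition \ref{prop Lp}, that $\Op(K)$ is bounded on $L^r$ for $1<r<\infty$.

In the representation $\pi_\lambda$, $K$ acts as $\chi(\lambda)$ times the partial isometry $h_j\mapsto h_{j+1}$. Hence $\|\Op(K)\|\le1$ and $f_j*K=f_{j+1}$. Choose $\theta$ with $2^{1/2-1/p}<\theta<1$, and let $T=I-\theta\Op(K)$. Then $T$ is invertible on $L^2$, and $T^{-1}f_0=\sum_{j\ge0}\theta^jf_j$.

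The $f_j$ are orthogonal and have equal $L^2$ norms. By \eqref{eq weyl}, $\|f_j\|_\infty\lesssim\|h_j\|_\infty\|h_0\|_1\lesssim2^{-j/2}$. So $\|f_j\|_{p'}\lesssim2^{j(1/2-1/p)}$. If $T^{-1}f_0$ were in $L^p$, we would have
\[
\theta^j\|f_0\|_2^2=\la T^{-1}f_0,f_j\ra\lesssim2^{j(1/2-1/p)}\qquad(j\ge0),
\]
contrary to the choice of $\theta$. As $f_0\in\mS$, the operator $T^{-1}$ is unbounded on $L^p$.

Finally, the kernel of $T^{-1}$ is
\[
L=\delta_0+\sum_{n\ge1}\sum_{j\in\Z}\theta^n\Phi^{\chi^n}_{j+n,j}.
\]
The functions $h_{j+n}(u)h_j(v)$ have disjoint supports. By \eqref{eq weyl}, the term with $j=0$ makes $|\wt L|\gtrsim\theta^n2^{-n/2}$ on a nonempty open set where $|x_2|\approx2^n$, for each $n\ge2$. If $L$ were of Zygmund type, $\wh L$ would satisfy Mikhlin's estimates of every order in $\xi_2$, uniformly in $\xi_1$ and $\xi_3$. This would give $|\wt L|\lesssim1/|x_2|$, which is impossible because $\theta>2^{-1/2}$.
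\end{proof}

\end{document}
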